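\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}

\begin{document}

\title[Values of generalized Lambert series]{Linear independence of the values of generalized Lambert series associated with the divisor function $\sigma_a^{(N)}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\sigma_a^{(N)}(n)$ for the sum of $d^a$ over all $d$ with $d^N\mid n$. We prove that, for every integer $b\geq2$, the number $1$ and the values at $q=1/b$ of all the series $\sum_{n\geq1}\sigma_a^{(N)}(n)q^n$, with integers $N\geq2$ and $a\geq0$, and of all their derivatives, are linearly independent over $\Q$. The same holds in Pisot and Salem bases and in the $p$-adic numbers. At an arbitrary non-zero algebraic point other than a root of unity, the values satisfy no global linear relation. These results follow from a dichotomy for power series whose coefficients have polynomial growth and are governed by the powerful part of the index: a single rational value at a point $1/b$ forces the series to be a rational function. Applications are given to weighted power partitions, to reciprocal sums of Fibonacci and Lucas numbers, and to multiplicative functions such as the radical.
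\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A Lambert series $\sum_{n\geq1}a(n)q^n/(1-q^n)$ is the generating function of the divisor sums $\sum_{d\mid n}a(d)$. Much of the interest in its transformations comes from what they say about its values. For instance, Ramanujan's formula for $\zeta(2m+1)$ contains Lerch's identity
\begin{equation}\label{lerch}
\zeta(3)+2\sum_{n=1}^{\infty}\frac{1}{n^3(e^{2\pi n}-1)}=\frac{7\pi^3}{180},
\end{equation}
so one of the two terms on the left is transcendental. The identity does not tell us which one. We refer to \cite{berndtstraub} for this formula, and to \cite{flsz} for the present state of the arithmetic of odd zeta values.

For the classical series $\sum_{n\geq1}n^aq^n/(1-q^n)$, there are also results on individual values. Erd\H{o}s \cite{erdos}, building on an idea of Chowla \cite{chowla}, proved irrationality for $a=0$ and $q=1/b$, where $b\geq2$ is an integer. If $a$ is odd and positive, Nesterenko's theorem \cite{nesterenko} gives transcendence at every algebraic $q$ with $0<|q|<1$. For even $a$ the series is not modular, and Krattenthaler, Rivoal and Zudilin \cite{krz} showed that its value at $1/b$ is irrational for infinitely many such $a$.

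Ramanujan \cite[p.~332]{lnb} also wrote down the generalized Lambert series
\begin{equation}\label{gls}
\sum_{n=1}^{\infty}\frac{n^aq^{n^N}}{1-q^{n^N}}=\sum_{n=1}^{\infty}\sigma_a^{(N)}(n)q^n,\qquad\sigma_a^{(N)}(n):=\sum_{d^N\mid n}d^a.
\end{equation}
Dixit and Maji \cite{dixitmaji} used it to generalize Ramanujan's formula, and derived transcendence criteria of the same either-or kind as the one that follows from \eqref{lerch}. The case $a=N$ is the logarithmic derivative of the generating function of partitions into $N$-th powers, whose transformations were studied by Zagier \cite{zagier}. Banerjee, Dixit and Gupta \cite{bdg} found the transformation of \eqref{gls} for all complex $a$. Along the way they introduced the product $\prod_{n\geq1}(1-q^{n^N})^{-n^{2N-1}}$, and they drew attention to the companion series with coefficients $S_a^{(N)}(n):=\sum_{d^Nm=n}m^{(1+a)/N-1}$.

For non-negative integer exponents, all of these series belong to the family
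\begin{equation}\label{defL}
L_{a,c}^{(N)}(q):=\sum_{d=1}^{\infty}\sum_{m=1}^{\infty}d^am^cq^{md^N}.
\end{equation}
Indeed, $L_{a,0}^{(N)}$ is \eqref{gls}, the coefficients of $L_{0,c}^{(N)}$ are $S_{Nc+N-1}^{(N)}(n)$, and
\begin{equation}\label{deriv}
q\frac{d}{dq}L_{a,c}^{(N)}(q)=L_{a+N,c+1}^{(N)}(q).
\end{equation}

The closest earlier result on the values of \eqref{defL} is due to Duverney and Tachiya \cite{dt}. It concerns the case $a=c=0$ and reads as follows.

\smallskip
\textit{For an integer $b\geq2$, the number $1$ and the numbers $\sum_{n\geq1}(b^{rn^N}-1)^{-1}$, where $r,N\in\N$, are linearly independent over $\Q$.}
\smallskip

Their proof refines the Chowla--Erd\H{o}s method, which makes a block of consecutive coefficients divisible by high powers of $b$. That method is designed for coefficients of roughly the size of the divisor function. By contrast, $\sigma_a^{(N)}(n)$ can be as large as $n^{a/N}$, and for $c\geq1$ the $n$-th coefficient of \eqref{defL} is always at least $n$. Coefficients of polynomial size have been treated in other settings. Chen and Ruzsa \cite{chenruzsa} answered a question of Erd\H{o}s by proving that $\sum_{n\geq1}\mu^2(n)n2^{-n}$ is irrational. Kaneko, Suzuki and Tachiya \cite{kst} gave criteria in Pisot and Salem bases for series supported on a set of density zero, a condition that \eqref{defL} does not meet.

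The purpose of this paper is to settle the question of linear independence for the whole family \eqref{defL} with $N\geq2$ and $a,c\geq0$. This is done in Theorems \ref{main} and \ref{global}. Both are deduced from Theorem \ref{dichotomy}, which gives a necessary and sufficient condition for a series in a much larger class to have a rational value. It needs no positivity, divisibility or sparseness of the coefficients.

The proof is elementary and uses no transformation formula. It starts, as Erd\H{o}s's does, from the integrality of the tails of a series with rational sum and from the Chinese remainder theorem. The sieve that we need is the one familiar from Mirsky's work \cite{mirsky} on patterns of squarefree numbers. The new step is an interpolation principle, Proposition \ref{interp}: if the sum is rational, then a divided difference of the coefficients which vanishes at all nearby non-zero shifts must also vanish at the shift zero. This lets us remove the large prime powers from an index one at a time.

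We do not prove transcendence. Nor does the method apply when $N=1$ or $a<0$, so it says nothing about the series in \eqref{lerch}. The obstacles are explained in Section \ref{cr}.

\section{Main results}\label{mr}

A real algebraic integer $\beta>1$ is a \emph{Pisot or Salem number} if all its other conjugates lie in the closed unit disk. Every integer $b\geq2$ is an example. Our first result is the following.

\begin{theorem}\label{main}
Let $\beta$ be a Pisot or Salem number, and let $q=1/\beta$ or $q=-1/\beta$. Then the number $1$ and the numbers
\begin{equation}\label{family}
L_{a,c}^{(N)}(q^r)\qquad(a,c,N,r\in\Z,\quad a,c\geq0,\quad N\geq2,\quad r\geq1)
\end{equation}
are linearly independent over $\Q(\beta)$. In particular, $\sum_{n\geq1}n^a/(b^{n^N}-1)$ is irrational for all integers $a\geq0$, $N\geq2$ and $|b|\geq2$.
\end{theorem}

By \eqref{deriv}, the theorem covers all derivatives of the series \eqref{gls} as well.

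To state the result for other algebraic points, let $K$ be a number field with ring of integers $\OK$, and let $q\in K^{\times}$ not be a root of unity. Denote by $\Sigma(q)$ the set of places $v$ of $K$, archimedean or not, for which $|q|_v<1$. This set is finite, and it is non-empty by Kronecker's theorem and the product formula. The series \eqref{family} converge in the completion $K_v$ for each $v\in\Sigma(q)$. Following Bombieri's terminology for $G$-functions \cite{bombieri}, we call a relation with coefficients in $K$ \emph{global} if it holds in $K_v$ for every $v\in\Sigma(q)$.

\begin{theorem}\label{global}
Let $q\in K^{\times}$ not be a root of unity. There is no non-trivial global linear relation over $K$ among the number $1$ and the series \eqref{family}.
\end{theorem}

We now describe the class of series behind these theorems. Let $\nu_\ell(n)$ be the exponent of the prime $\ell$ in $n$. The \emph{powerful part} of $n\in\N$ is
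\[
\kappa(n):=\prod_{\ell^2\mid n}\ell^{\nu_\ell(n)}.
\]
Fix $W\in\N$. We say that two non-zero integers $n$ and $n'$ \emph{agree at the prime $\ell$} if
\begin{equation}\label{agree}
\begin{cases}
\nu_\ell(n-n')\geq\nu_\ell(n)+\nu_\ell(W)&\text{when }\ell\mid W,\\
\max(\nu_\ell(n),1)=\max(\nu_\ell(n'),1)&\text{when }\ell\nmid W.
\end{cases}
\end{equation}
The first condition implies $\nu_\ell(n)=\nu_\ell(n')$, so in both cases this is an equivalence relation. For $n,n'\in\N$ we write $n\sim n'$ if they agree at every prime. In words, $n$ and $n'$ have the same powerful part, and $n'/n$ is congruent to $1$ modulo $W$ in the multiplicative sense.

For $\alpha\in K$, let $\|\alpha\|$ be the largest absolute value of a conjugate of $\alpha$. We call $f:\N\to\OK$ \emph{admissible} if there are $W\in\N$, an integer $J\geq0$ and a constant $C>0$ such that
\begin{enumerate}
\item[(A1)] $\|f(n)\|\leq Cn^C$ for all $n$;
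\item[(A2)] on each equivalence class of $\sim$, the function $f$ coincides with a polynomial in $K[X]$ of degree at most $J$.
\end{enumerate}
Apart from (A1), no connection is assumed between the polynomials of different classes. As usual, $f$ is a \emph{quasi-polynomial} if, for some period $E\in\N$, it coincides with a polynomial on each residue class modulo $E$.

\begin{theorem}\label{dichotomy}
Let $f:\N\to\OK$ be admissible, put $F(z):=\sum_{n\geq1}f(n)z^n$, and let $q\in K^{\times}$ not be a root of unity. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\xi\in K$ such that $F(q)=\xi$ in $K_v$ for every $v\in\Sigma(q)$.
\item[(ii)] The function $f$ is a quasi-polynomial.
\item[(iii)] The series $F(z)$ belongs to $K(z)$.
\end{enumerate}
In particular, if $f$ takes values in $\Z$, then either $F$ is a rational function or $F(1/b)$ is irrational for every integer $b$ with $|b|\geq2$.
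\end{theorem}

We next record some special cases. The first is $p$-adic.

\begin{corollary}\label{padic}
Let $p$ be a prime and $q=p$. Then $1$ and the $p$-adic numbers \eqref{family} are linearly independent over $\Q$.
\end{corollary}

For integers $k\geq0$ and $N\geq2$, consider the product
\[
\mathcal{P}_{k,N}(q):=\prod_{n=1}^{\infty}\big(1-q^{n^N}\big)^{-n^k}.
\]
It generates the partitions into $N$-th powers when $k=0$, and the generalized power partitions of \cite{bdg} when $k=2N-1$.

\begin{corollary}\label{partitions}
Let $b\geq2$ be an integer. Then $1$ and the numbers
\[
\Big(q\frac{d}{dq}\Big)^{j}\log\mathcal{P}_{k,N}(q)\Big|_{q=1/b}\qquad(j\geq1,\ k\geq0,\ N\geq2)
\]
are linearly independent over $\Q$.
\end{corollary}

Taking the golden ratio as the base leads to the Fibonacci numbers $\mathsf{F}_n$ and the Lucas numbers $\mathsf{L}_n$. For earlier linear independence results on their reciprocal sums, obtained by Erd\H{o}s's method, see \cite{dst}.

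\begin{corollary}\label{fibonacci}
The number $1$ and the numbers
\[
\sum_{n=1}^{\infty}\frac{n^a}{\mathsf{F}_{n^N}},\qquad\sum_{n=1}^{\infty}\frac{n^a}{\mathsf{L}_{n^N}}\qquad(a,N\in\Z,\ a\geq0,\ N\geq2)
\]
are linearly independent over $\Q(\sqrt5)$.
\end{corollary}

Our last special case concerns multiplicative functions.

\begin{corollary}\label{mult}
Let $j\geq0$ be an integer, and let $f:\N\to\Z$ be a multiplicative function of polynomial growth with $f(p)=p^j$ for all primes $p$. Suppose that for infinitely many primes $p$ there is $e\geq2$ with $f(p^e)\neq p^{ej}$. Then $\sum_{n\geq1}f(n)\beta^{-n}\notin\Q(\beta)$ for every Pisot or Salem number $\beta$.
\end{corollary}

For example, $\sum_{n\geq1}\operatorname{rad}(n)b^{-n}$ is irrational, where $\operatorname{rad}(n):=\prod_{p\mid n}p$. So is $\sum_{n\geq1}\mu^2(n)n^jb^{-n}$ for every $j$. The case $j=1$, $b=2$ of the latter is the result of Chen and Ruzsa mentioned above.

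\section{Preliminaries}\label{prelim}

The letters $\ell$ and $p$ always denote primes. We use Dirichlet's theorem on primes in arithmetic progressions, together with Chebyshev's bound and its consequence by partial summation:
\begin{equation}\label{cheb}
\pi(z)\ll\frac{z}{\log z},\qquad\sum_{\ell>z}\frac{1}{\ell^2}\ll\frac{1}{z\log z}\qquad(z\geq2).
\end{equation}
It is immediate from \eqref{agree} that, for a non-zero integer $n$,
\begin{equation}\label{suff}
n'\equiv n\pmod{\ell^{\,\nu_\ell(nW)+1}}\quad\Longrightarrow\quad n\text{ and }n'\text{ agree at }\ell.
\end{equation}

Every class of $\sim$ is infinite, because $n\sim nu$ for each prime $u\equiv1\pmod W$ not dividing $n$. Hence the polynomial in (A2) attached to the class of $n$ is unique. We denote it by $P_n$. Replacing $W$ by a multiple refines the relation $\sim$, so a finite sum of admissible functions is admissible.

We also need the following form of Liouville's inequality.

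\begin{lemma}\label{height}
Let $q\in K^{\times}$ not be a root of unity. There is $\rho>1$ with the following property. If $H\in\N$ and $\alpha,\alpha'\in\OK$ satisfy $\alpha'=q^H\alpha$ and $\max(\|\alpha\|,\|\alpha'\|)<\rho^H$, then $\alpha=\alpha'=0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the absolute multiplicative Weil height of $q$. It exceeds $1$ by Kronecker's theorem \cite[\S1.5]{bg}. If $\alpha\neq0$, then $\rho^H$ is the height of the projective point $(\alpha:\alpha')$. Both coordinates are integral, so the finite places contribute at most $1$ to this height. The archimedean places contribute at most $\max(\|\alpha\|,\|\alpha'\|)$. This contradicts the hypothesis.
\end{proof}

\section{New results on admissible functions}\label{new}

We begin by showing that a global relation makes the tails of the series into algebraic integers of polynomial size.

\begin{lemma}\label{tails}
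Let $f:\N\to\OK$ satisfy \textup{(A1)}, and assume condition \textup{(i)} of Theorem \ref{dichotomy}. Choose $D\in\N$ with $D\xi\in\OK$, and put
\begin{equation}\label{deft}
t(y):=Dq^{-y}\Big(\xi-\sum_{n\leq y}f(n)q^n\Big)\qquad(y\in\N).
\end{equation}
Then $t(y)\in\OK$, $\|t(y)\|\ll y^{C+1}$, and
\begin{equation}\label{rec}
t(y-1)=q\big(t(y)+Df(y)\big)\qquad(y\geq2).
\end{equation}
\end{lemma}

\begin{proof}
The recurrence follows at once from \eqref{deft}. Let $v$ be a place of $K$, with the ordinary absolute value if $v$ is archimedean.

If $v\in\Sigma(q)$, then $t(y)=D\sum_{h\geq1}f(y+h)q^h$ in $K_v$. Thus $|t(y)|_v\leq1$ if $v$ is finite. If $v$ is archimedean, then $|t(y)|_v\leq DCy^C\sum_{h\geq1}(1+h)^C|q|_v^h\ll y^C$.

If $v\notin\Sigma(q)$, we use the expression $t(y)=D\xi q^{-y}-D\sum_{n\leq y}f(n)q^{n-y}$. Every power of $q$ in it has absolute value at most $1$. Thus $|t(y)|_v\leq1$ if $v$ is finite, and $|t(y)|_v\ll y^{C+1}$ if $v$ is archimedean.
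\end{proof}

We can now prove the interpolation principle. Its point is that nothing is assumed at the shift $h=0$.

\begin{proposition}\label{interp}
Let $f$ be admissible, and assume condition \textup{(i)} of Theorem \ref{dichotomy}. There are $\delta>0$ and $H_0\geq2$ such that the following holds for every integer $H\geq H_0$. Let $\mathcal{Y}$ be a set of integers in $[2H,e^{\delta H}]$ such that
\begin{equation}\label{flank}
y+h\sim y'+h\qquad\text{for all }y,y'\in\mathcal{Y}\text{ and all }h\text{ with }1\leq|h|\leq H.
\end{equation}
Then $f$ coincides on $\mathcal{Y}$ with a single polynomial of degree at most $J$.
\end{proposition}

\begin{proof}
There is nothing to prove if $|\mathcal{Y}|\leq J+1$. Otherwise, let $y_0,\dots,y_{J+1}$ be distinct elements of $\mathcal{Y}$, and put
\[
c_i:=(-1)^i\prod_{\substack{0\leq j<k\leq J+1\\ j,k\neq i}}(y_k-y_j).
\]
These are non-zero integers with $|c_i|\leq e^{(J+1)^2\delta H}$. Expanding a Vandermonde determinant shows that
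\begin{equation}\label{vdm}
\sum_{i=0}^{J+1}c_iP(y_i)=0\qquad\text{whenever }\deg P\leq J.
\end{equation}
For $1\leq|h|\leq H$, the hypothesis \eqref{flank} gives $f(y_i+h)=P_{y_0+h}(y_i+h)$ for all $i$. Applying \eqref{vdm} to $P(X)=P_{y_0+h}(X+h)$, we obtain
\begin{equation}\label{vanish}
\sum_{i=0}^{J+1}c_if(y_i+h)=0\qquad(1\leq|h|\leq H).
\end{equation}

Now set $T(h):=\sum_{i}c_i\,t(y_i+h)$ for $-H-1\leq h\leq H$. By Lemma \ref{tails}, we have $T(h)\in\OK$ and $\|T(h)\|\leq C_1e^{C_1\delta H}$, where $C_1$ does not depend on $\delta$, $H$ or $\mathcal{Y}$. With $\rho$ as in Lemma \ref{height}, choose $\delta:=(\log\rho)/(2C_1)$, and then choose $H_0$ so large that $C_1<\rho^{H_0/2}$. This ensures that $\|T(h)\|<\rho^H$.

By \eqref{rec} and \eqref{vanish}, we have $T(h-1)=qT(h)$ for $1\leq|h|\leq H$. Therefore
\[
T(0)=q^HT(H)\qquad\text{and}\qquad T(-H-1)=q^HT(-1).
\]
Lemma \ref{height} now gives $T(0)=T(-1)=0$. Using \eqref{rec} once more, this time at the shift $h=0$, we find that
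\begin{equation}\label{centre}
\sum_{i=0}^{J+1}c_if(y_i)=0.
\end{equation}

Finally, fix $y_0,\dots,y_J$, and let $P$ be the polynomial of degree at most $J$ that interpolates $f$ at these points. Subtracting \eqref{vdm} from \eqref{centre} gives $f(y_{J+1})=P(y_{J+1})$. Since $y_{J+1}$ can be any other element of $\mathcal{Y}$, the proof is complete.
\end{proof}

The next proposition supplies sets to which this principle applies. It shows that the largest prime power in $\kappa(n)$ can be lowered without changing the classes of the neighbouring integers.

\begin{proposition}\label{windows}
Given $W$, $J$ and $\delta>0$, there is $x_0$ with the following property. Let $n\in\N$ with $\kappa(n)>1$, let $x=p^e$ be the largest prime power dividing $\kappa(n)$, and suppose that $x>x_0$. Put $H:=\lfloor x^{3/5}\rfloor$. Then there are sets $\mathcal{Y}_1$ and $\mathcal{Y}_2$, each consisting of $J+1$ integers in $[2H,e^{\delta H}]$, such that
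\begin{enumerate}
\item[(a)] every element of $\mathcal{Y}_1$ is equivalent to $n$;
\item[(b)] every element of $\mathcal{Y}_2$ agrees with $p^{e-1}$ at $p$, and with $n$ at every other prime;
\item[(c)] the set $\mathcal{Y}_1\cup\mathcal{Y}_2$ satisfies \eqref{flank}.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, $x$ is sufficiently large in terms of $W$, $J$ and $\delta$. Note that $e=\nu_p(n)\geq2$. Put $z:=H/\sqrt{\log H}$. Every prime factor of $\kappa(n)$ is at most $\sqrt{x}$, so every prime factor of $W\kappa(n)$ is at most $z$. We treat the primes up to $z$ by congruences and the remaining primes by a sieve.

\smallskip
\noindent\textbf{Step 1: The primes $\ell\leq z$.}
Let $k_\ell:=\nu_\ell(nW)+1$. Since $\ell^{\nu_\ell(n)}\leq\max(x,\ell)=x$, we have $\ell^{k_\ell}\leq xWH\leq H^3$. Let $g_\ell$ be the least integer with $\ell^{g_\ell}>H^5$, so that $\ell^{g_\ell}\leq H^6$. There are more than $H^2$ residue classes modulo $\ell^{g_\ell}$ that are congruent to $n$ modulo $\ell^{k_\ell}$. As $H^2>2H+1$, we can choose an integer $s_\ell$ such that
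\begin{equation}\label{sl}
s_\ell\equiv n\pmod{\ell^{k_\ell}}\qquad\text{and}\qquad\nu_\ell(s_\ell+h)<g_\ell\quad(|h|\leq H).
\end{equation}
Let $M:=W\prod_{\ell\leq z}\ell^{g_\ell}$. By \eqref{cheb},
\begin{equation}\label{sizeM}
M>H^5\qquad\text{and}\qquad\log M\leq\log W+6\pi(z)\log H\ll\frac{H}{\sqrt{\log H}}.
\end{equation}
Put $s_p':=p^{e-1}$ if $e\geq3$, and $s_p':=H+1$ if $e=2$. By the Chinese remainder theorem, there are integers $r_1,r_2\in[0,M)$ with
\[
r_1\equiv r_2\equiv s_\ell\pmod{\ell^{\nu_\ell(M)}}\qquad(\ell\leq z,\ \ell\neq p)
\]
and
\[
r_1\equiv s_p,\qquad r_2\equiv s_p'\pmod{p^{\nu_p(M)}}.
\]
We claim that the requirements (a), (b) and (c) are met at every prime $\ell\leq z$ if the elements of $\mathcal{Y}_i$ are congruent to $r_i$ modulo $M$. So let $y\equiv r_1$ or $r_2\pmod M$.

First let $\ell\neq p$. By \eqref{suff} and \eqref{sl}, $y$ agrees with $n$ at $\ell$. Moreover, $\nu_\ell((s_\ell+h)W)+1\leq\nu_\ell(M)$, so $y+h$ agrees with $s_\ell+h$ at $\ell$ for $|h|\leq H$. This proves the claim at $\ell$.

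At the prime $p$, condition (a) follows in the same way. For (b) and (c) we distinguish two cases.

\smallskip
\noindent\emph{Case 1: $e\geq3$.} Condition (b) holds by \eqref{suff}, since $\nu_p(M)\geq k_p$. For either choice of $r_i$ we have $p^{e-1}\mid y$. Also, for $1\leq|h|\leq H$,
\[
p^{\nu_p(hW)}\leq HW<x^{2/3}\leq p^{e-1}.
\]
By \eqref{suff}, $y+h$ therefore agrees with $h$ at $p$. This gives (c).

\smallskip
\noindent\emph{Case 2: $e=2$.} Here $p=\sqrt{x}$ does not divide $W$, and $p^2>2H+1$. If $y\equiv r_1\pmod M$, then $p^2\mid y$, so $p^2\nmid y+h$ for $1\leq|h|\leq H$. If $y\equiv r_2\pmod M$ and $|h|\leq H$, then $y+h$ is congruent modulo $p^2$ to an integer in $[1,2H+1]$, so again $p^2\nmid y+h$. Any two integers not divisible by $p^2$ agree at $p$. This gives (b) and (c).

\smallskip
\noindent\textbf{Step 2: The primes $\ell>z$.}
Such a prime divides neither $W$ nor $\kappa(n)$. Hence (a), (b) and (c) hold at all these primes provided that
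\begin{equation}\label{clean}
\ell^2\nmid y+h\qquad(\ell>z,\ |h|\leq H).
\end{equation}
Fix $i\in\{1,2\}$ and consider the integers $y=r_i+Mu$ with $1\leq u\leq M^2$. For these, $0<y+h\leq4M^3$, so only primes $\ell\leq2M^{3/2}$ can violate \eqref{clean}. Since $\ell\nmid M$, each pair $(\ell,h)$ excludes at most $M^2/\ell^2+1$ values of $u$. By \eqref{cheb} and \eqref{sizeM}, the total number of excluded values is at most
\[
(2H+1)\Big(M^2\sum_{\ell>z}\frac{1}{\ell^2}+2M^{3/2}\Big)\ll\frac{M^2}{\sqrt{\log H}}+M^{17/10}.
\]
This is less than $M^2/2$, so at least $J+1$ values of $u$ remain. Let $\mathcal{Y}_i$ consist of $J+1$ of the corresponding integers $y$. By \eqref{sizeM}, they satisfy $2H\leq M\leq y\leq2M^3\leq e^{\delta H}$.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{dichotomy}}

It is clear that (ii) implies (iii). Assume (iii), and write $F=A/B$ with coprime $A,B\in K[z]$. For every $v$ in the non-empty set $\Sigma(q)$, the series $F(q)$ converges in $K_v$, and $B(q)F(q)=A(q)$. Since $A$ and $B$ have no common zero, $B(q)\neq0$. Thus (i) holds with $\xi=A(q)/B(q)$.

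Now assume (i). Take $\delta$ and $H_0$ from Proposition \ref{interp}, and then $x_0$ from Proposition \ref{windows}. Enlarge $x_0$ so that $x_0\geq W$ and $\lfloor x_0^{3/5}\rfloor\geq H_0$.

Suppose that the largest prime power $p^e$ dividing $\kappa(n)$ exceeds $x_0$. Let $\mathcal{Y}_1$ and $\mathcal{Y}_2$ be as in Proposition \ref{windows}, and pick $n'\in\mathcal{Y}_2$. By (c) and Proposition \ref{interp}, $f$ coincides on $\mathcal{Y}_1\cup\mathcal{Y}_2$ with one polynomial $P$ of degree at most $J$. By (a), $P$ and $P_n$ take the same values at the $J+1$ points of $\mathcal{Y}_1$, so $P=P_n$. By (b), all elements of $\mathcal{Y}_2$ are equivalent to $n'$, so likewise $P=P_{n'}$. We have thus found $n'\in\N$ such that
\begin{equation}\label{step}
P_{n'}=P_n,\qquad n'\text{ agrees with }p^{e-1}\text{ at }p\text{ and with }n\text{ at all other primes}.
\end{equation}

Since $\kappa(n')<\kappa(n)$, this step can be repeated only finitely often. To describe the outcome, put
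\[
e_\ell:=\max\Big(1,\Big\lfloor\frac{\log x_0}{\log\ell}\Big\rfloor\Big).
\]
Then $\kappa(n)$ is divisible by a power of $\ell$ exceeding $x_0$ exactly when $\nu_\ell(n)>e_\ell$. Hence, starting from any $n\in\N$, repeated use of \eqref{step} leads to an integer $n^*\in\N$ with $P_{n^*}=P_n$ such that, at each prime $\ell$,
\begin{equation}\label{star}
n^*\text{ agrees with }
\begin{cases}
n&\text{if }\nu_\ell(n)\leq e_\ell,\\
\ell^{e_\ell}&\text{if }\nu_\ell(n)>e_\ell.
\end{cases}
\end{equation}

Let $E:=W\prod_{\ell\leq x_0}\ell^{e_\ell+1}$, and suppose that $n_1\equiv n_2\pmod E$. We check that $n_1^*$ and $n_2^*$ agree at every prime $\ell$.

If $\ell>x_0$, then $\ell\nmid W$ and $e_\ell=1$. By \eqref{star}, neither $n_1^*$ nor $n_2^*$ is divisible by $\ell^2$, so they agree at $\ell$.

If $\ell\leq x_0$, there are two possibilities. Either both $\nu_\ell(n_1)$ and $\nu_\ell(n_2)$ exceed $e_\ell$, or $\nu_\ell(n_1)=\nu_\ell(n_2)\leq e_\ell$. In the second case $n_1$ and $n_2$ agree at $\ell$ by \eqref{suff}. In both cases, \eqref{star} shows that $n_1^*$ and $n_2^*$ agree at $\ell$.

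Therefore $n_1^*\sim n_2^*$, and so $P_{n_1}=P_{n_2}$. Thus $P_n$ depends only on $n$ modulo $E$. Since $f(n)=P_n(n)$, this proves (ii).

The last assertion of the theorem is the case $K=\Q$, $q=1/b$, in which $\Sigma(q)$ consists of the real place alone.\qed

\subsection{Proofs of Theorems \ref{main} and \ref{global}}

We first apply Theorem \ref{dichotomy} to Lambert series with general weights. This is the only place where the condition $N\geq2$ is needed.

\begin{lemma}\label{lambert}
Let $\mathcal{I}$ be a finite non-empty set of pairs of integers $(r,N)$ with $r\geq1$ and $N\geq2$, and let $(r_0,N_0)$ be its lexicographically least element. Let $W\in\N$ be divisible by every $r$ that occurs. For each $(r,N)\in\mathcal{I}$, let $w_{r,N}:\N^2\to\OK$ satisfy $\|w_{r,N}(d,m)\|\leq C(dm)^C$. Suppose that, for each $d$, the function $m\mapsto w_{r,N}(d,m)$ is a polynomial of degree at most $J$ on every residue class modulo $W$.

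Let $q\in K^{\times}$ not be a root of unity, and suppose that for some $\xi\in K$ the relation
\[
\sum_{(r,N)\in\mathcal{I}}\ \sum_{d,m\geq1}w_{r,N}(d,m)\,q^{rmd^N}=\xi
\]
is global. Then $w_{r_0,N_0}(p,u)=0$ for all sufficiently large distinct primes $p$ and $u$.
\end{lemma}

\begin{proof}
The coefficient of $q^n$ on the left is
\[
f(n):=\sum_{(r,N)\in\mathcal{I}}\ \sum_{d:\,rd^N\mid n}w_{r,N}\Big(d,\frac{n}{rd^N}\Big).
\]
Clearly $f$ satisfies (A1). To check (A2), let $n\sim n'$. We claim that $rd^N\mid n$ if and only if $rd^N\mid n'$. If $\ell\mid W$, then $\nu_\ell(n)=\nu_\ell(n')$. If $\ell\nmid W$, then $\nu_\ell(rd^N)=N\nu_\ell(d)$ is either $0$ or at least $2$, so the inequality $\nu_\ell(rd^N)\leq\nu_\ell(n)$ depends only on $\max(\nu_\ell(n),1)$. This proves the claim. Moreover, when $rd^N\mid n$, the first line of \eqref{agree} gives $n/(rd^N)\equiv n'/(rd^N)\pmod W$. So on the class of $n$ the function $f$ is a fixed finite sum of polynomials of degree at most $J$. Hence $f$ is admissible.

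By Theorem \ref{dichotomy}, $f$ is a quasi-polynomial. We may take its period $E$ to be a multiple of $W$. Let $k\in\N$ be coprime to $E$. If $(r,N)\in\mathcal{I}$ and $r\mid r_0k$, then $r\mid r_0$, and so $r=r_0$ by minimality. Consequently
\begin{equation}\label{r0k}
f(r_0k)=\sum_{N:\,(r_0,N)\in\mathcal{I}}\ \sum_{d^N\mid k}w_{r_0,N}\Big(d,\frac{k}{d^N}\Big).
\end{equation}
Let $g(k):=\sum_Nw_{r_0,N}(1,k)$ be the contribution of $d=1$. Both $f(r_0k)$ and $g(k)$ are polynomials in $k$ on each residue class modulo $E$. By \eqref{r0k}, they are equal when $k$ is a prime not dividing $E$. Dirichlet's theorem therefore shows that $f(r_0k)=g(k)$ for every $k$ coprime to $E$.

Now take $k=p^{N_0}u$, where $p$ and $u$ are distinct primes not dividing $E$. By the minimality of $N_0$, the only term in \eqref{r0k} with $d>1$ is $w_{r_0,N_0}(p,u)$. This term must therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
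Suppose that $\sum\lambda_{a,c,N,r}L_{a,c}^{(N)}(q^r)=\xi$ is a non-trivial global relation. Then some $\lambda_{a,c,N,r}$ is non-zero, and we may assume that all of them lie in $\OK$. Put
\[
w_{r,N}(d,m):=\sum_{a,c}\lambda_{a,c,N,r}\,d^am^c,
\]
and let $\mathcal{I}$ be the set of pairs $(r,N)$ for which this polynomial is non-zero. By Lemma \ref{lambert}, $w_{r_0,N_0}(p,u)=0$ for all large distinct primes $p$ and $u$. Letting first $u$ and then $p$ vary, we see that $w_{r_0,N_0}$ is the zero polynomial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K=\Q(\beta)$. Since $\beta$ is an algebraic integer whose other conjugates lie in the closed unit disk, we have $|q|_v\geq1$ at every place $v$ except the one given by the inclusion $K\subset\mathbb{R}$. So $\Sigma(q)$ consists of this place alone. Every linear relation over $K$ among $1$ and the real numbers \eqref{family} is therefore global, and Theorem \ref{global} applies.
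\end{proof}

\section{Special cases of the main theorems}\label{special}

\subsection{$p$-adic values and power partitions}

\begin{proof}[Proof of Corollary \ref{padic}]
For $K=\Q$ and $q=p$, the set $\Sigma(q)$ consists of the $p$-adic place alone. Now apply Theorem \ref{global}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partitions}]
We have $\log\mathcal{P}_{k,N}(q)=\sum_{d,m\geq1}d^km^{-1}q^{md^N}$, and hence
\[
\Big(q\frac{d}{dq}\Big)^j\log\mathcal{P}_{k,N}(q)=L_{k+jN,\,j-1}^{(N)}(q)\qquad(j\geq1).
\]
Distinct triples $(j,k,N)$ give distinct members of the family \eqref{family}, so Theorem \ref{main} applies.
\end{proof}

\subsection{Fibonacci and Lucas numbers}

\begin{proof}[Proof of Corollary \ref{fibonacci}]
Let $K=\Q(\sqrt5)$ and $q=2/(1+\sqrt5)$. As $1/q$ is a Pisot number, $\Sigma(q)$ consists of the place given by $K\subset\mathbb{R}$. Binet's formulas give
\[
\frac{1}{\mathsf{F}_k}=\sqrt5\sum_{m\text{ odd}}(-1)^{k(m-1)/2}q^{km},\qquad
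\frac{1}{\mathsf{L}_k}=\sum_{m\text{ odd}}(-1)^{(k+1)(m-1)/2}q^{km},
\]
where $m$ runs over the positive odd integers. A non-trivial linear relation can be written as
\[
\sum_N\sum_{d=1}^{\infty}\Big(\frac{A_N(d)}{\mathsf{F}_{d^N}}+\frac{B_N(d)}{\mathsf{L}_{d^N}}\Big)=\xi\in K,
\]
where $N$ runs over a finite non-empty set, $A_N,B_N\in\OK[X]$ and $(A_N,B_N)\neq(0,0)$. Lemma \ref{lambert} applies with $r=1$ and $W=4$. For the least $N$ that occurs, it gives
\[
\sqrt5\,(-1)^{(u-1)/2}A_N(p)+B_N(p)=0
\]
for all large distinct primes $p$ and $u$. Taking $u\equiv1$ and $u\equiv3\pmod4$ in turn, we obtain $A_N=B_N=0$, a contradiction.
\end{proof}

\subsection{Multiplicative functions}

\begin{proof}[Proof of Corollary \ref{mult}]
The number $n/\kappa(n)$ is squarefree and coprime to $\kappa(n)$. Hence $f(n)=f(\kappa(n))\,(n/\kappa(n))^j$, and $f$ is admissible with $W=1$ and $J=j$. Suppose that the sum lies in $\Q(\beta)$. By Theorem \ref{dichotomy} with $q=1/\beta$, the function $f$ is a quasi-polynomial, say of period $E$. Since $f(p)=p^j$ for all primes, Dirichlet's theorem gives $f(n)=n^j$ for every $n$ coprime to $E$. In particular, $f(p^e)=p^{ej}$ for all $p\nmid E$ and all $e$. This contradicts the hypothesis.
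\end{proof}

\begin{remark}
The dichotomy of Theorem \ref{dichotomy} fails for general Lambert series, even with bounded weights. Let $b\geq2$, $\varepsilon_n:=1/(b^n-1)$ and $R_0:=1$. Define recursively $a(n):=\lceil R_{n-1}/\varepsilon_n\rceil-1$ and $R_n:=R_{n-1}-a(n)\varepsilon_n$. Then $0<R_n\leq\varepsilon_n$ and $0\leq a(n)\leq b$. It follows that $\sum_{n\geq1}a(n)/(b^n-1)=1$ and that infinitely many $a(n)$ are non-zero. The coefficients $\sum_{d\mid n}a(d)$ are unbounded and are $o(n)$, so they do not form a quasi-polynomial.
\end{remark}

\section{Concluding remarks}\label{cr}

We have shown that the series \eqref{defL} with $N\geq2$ and $a,c\geq0$ satisfy no global linear relation at any non-zero algebraic point other than a root of unity. The proof rests on comparing two quantities. The tails $t(y)$ have logarithmic height $O(\log y)$, while the powerful parts can be controlled on a block around $y$ whose length is an unbounded multiple of $\log y$. In each of the following problems this comparison breaks down.

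\smallskip
(1) Treat negative integers $a$, which is the case relevant to the generalizations of Ramanujan's formula in \cite{bdg,dixitmaji}. The denominators of the tails then involve all the integers up to $y^{1/N}$, and the blocks of Proposition \ref{windows} are far too short.

(2) Treat $N=1$ with $a\geq2$ even, for all $a$ and all bases. Here $\sigma_a^{(1)}(n)$ depends on every prime factor of $n$, so condition (A2) fails.

(3) Remove the word ``global'' from Theorem \ref{global}. For example, at $q=2/3$ our theorem shows that the real and the $2$-adic sums of \eqref{gls} cannot be the same rational number. It does not show that the real sum is irrational.

(4) Prove that the numbers in Theorem \ref{main} are transcendental. One would like to apply Theorem \ref{dichotomy} to products of the series \eqref{defL}, but the coefficients of a product are no longer governed by the powerful part of the index.

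\end{document}
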